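\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Stable pairs and a non-Calabi-Yau Weyl symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\NPT}{\overline{\mathrm{PT}}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Bl}{\operatorname{Bl}}
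\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth projective threefold and let $W\subset Y$ be a smooth divisor fibered in $K_Y$-trivial rational curves. When $Y$ is Calabi-Yau and $W$ is a $\PP^1$-bundle with extremal fiber class, Buelles--Moreira showed that the normalized Pandharipande-Thomas series is rational in the variable of the fiber and invariant under a reflection. P\u adurariu raised the problem of extending their result beyond the Calabi-Yau case.

We prove rationality and Weyl symmetry with no global assumption on the canonical class, for descendants of arbitrary level of all classes which vanish on the fibers. The fibers may be reducible, and the denominators are universal. For a configuration of such divisors, we obtain invariance under the whole Weyl group, which may be of finite, affine, or indefinite type. The proof uses no wall-crossing. It reduces the statement, by degenerations and a blow-up formula, to the involution which exchanges the two rulings of a quadric bundle.
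\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weyl symmetry in the Calabi-Yau case}
Let $Y$ be a smooth projective threefold. Suppose that a divisor $W\subset Y$ is a $\PP^1$-bundle over a curve and that its fiber $F$ has $K_Y\cdot F=0$. Then $W\cdot F=-2$, so
\[s(\beta)=\beta+(W\cdot\beta)F\]
is a reflection of the lattice of curve classes. For $Y$ Calabi-Yau, string theory predicts that $s$ is a symmetry of the curve counts of $Y$ \cite{kmp}. Buelles--Moreira \cite{bm} proved this for Pandharipande-Thomas (PT) invariants, under an extremality assumption on $F$. They showed that
\[\sum_{n\in\ZZ}\PT_{\beta+nF}(q)\,Q^n\Big/\sum_{n\geq 0}\PT_{nF}(q)\,Q^n\]
is the expansion of a rational function $f_\beta(q,Q)$ with
\begin{equation}\label{eq:bm}
f_\beta(q^{-1},Q^{-1})=Q^{-W\cdot\beta}f_\beta(q,Q).
\end{equation}
Bryan--Pietromonaco \cite{bp} used this theorem to obtain invariance under the Weyl group of type $A_N$ for local Calabi-Yau orbifolds.

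Quotients of this kind also occur in the work of Bryan--Steinberg \cite{bs} on crepant resolutions. P\u adurariu \cite{pad} studied them for threefolds which are not Calabi-Yau, where one needs insertions, and proposed extending the results of \cite{bm} to that setting. The proof in \cite{bm} goes through motivic Hall algebras and Behrend functions, so it is tied to the Calabi-Yau condition. Recent wall-crossing results outside of that framework assume that $-K_Y$ is positive on the classes involved \cite{aj}, or that a torus scales a volume form \cite{klt}. Neither assumption is available here.

\subsection{Weyl symmetry beyond the Calabi-Yau case}\label{setup}
Let $Y$ be any smooth projective threefold.

\begin{defn}
A \textit{ruled divisor} is a smooth connected surface $i:W\hookrightarrow Y$ with a morphism $p:W\to B$ to a smooth curve, such that the general fiber $F$ is $\PP^1$ and $K_Y$ has degree zero on every curve in a fiber of $p$.
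\end{defn}

The restriction $K_Y|_W$ is pulled back from $B$, so the normal bundle of $W$ has the form $N=\omega_{W/B}\otimes p^*L$. If $\sigma$ is a section of $p$, then
\[\ell:=\deg L=2g(B)-2-K_Y\cdot\sigma.\]
In the Calabi-Yau case $\ell=2g(B)-2$. In general, $\ell$ can be any integer. The reflection $s$ extends to an involution of $H^*(Y,\QQ)$ by the formula
\begin{equation}\label{eq:s}
s(\gamma):=\gamma+i_*p^*p_*i^*\gamma.
\end{equation}

We call $\gamma$ \textit{admissible} if it restricts to zero on every fiber of $p$. The admissible classes are spanned by $H^{\geq 3}(Y,\QQ)$ and by the classes in $H^2(Y,\QQ)$ orthogonal to the curves in the fibers. A descendant monomial $\tau=\tau_{k_1}(\gamma_1)\cdots\tau_{k_r}(\gamma_r)$ is admissible if all $\gamma_j$ are, and we put $s\tau:=\tau_{k_1}(s\gamma_1)\cdots\tau_{k_r}(s\gamma_r)$.

Let $\KK:=\QQ((q))$ and let $\PT^Y(\tau)=\sum_\beta \PT^Y_\beta(\tau)Q^\beta$ be the generating series of PT invariants, with $\PT^Y_\beta(\tau)\in\KK$. We let $s$ act on such series by $Q^\beta\mapsto Q^{s\beta}$. Define
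\[\CC(Q):=\prod_{j\geq 1}\big(1-(-q)^jQ\big)^j,\qquad
Z_W:=\CC(Q^F)^{\ell}\prod_e \CC(Q^e).\]
Here $e$ runs over the curve classes on $W$ with $e\cdot F=0$ and $e^2=K_W\cdot e=-1$. If $W$ is obtained from a $\PP^1$-bundle by blow-ups with total exceptional classes $e_1,\ldots,e_c$, these are the classes $e_j$ and $F-e_j$. The normalized series is
\[\NPT^Y(\tau):=\PT^Y(\tau)/Z_W.\]
When a divisor $A$ is given, a subscript $[a]$ denotes the part of a series with $A\cdot\beta=a$. Our main result is:

\begin{thm}\label{thm1}
There are non-zero Laurent polynomials $\Delta_a\in\KK[Q^{\pm1}]$ for $a\geq 0$, with $\Delta_0=1$ and $\Delta_a(Q^{-1})=\Delta_a(Q)$, such that the following holds for every smooth projective threefold $Y$, ruled divisor $W\subset Y$, and admissible $\tau$.

(a) If $\ell\geq 0$, then $s\big(\NPT^Y(\tau)\big)=\NPT^Y(s\tau)$.

(b) If $\ell<0$ and $A$ is a nef divisor with $A\cdot F=0$ and $A\cdot\sigma>0$, then for all $a\geq 0$
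\[s\Big(\Delta_a(Q^F)^{-\ell}\,\NPT^Y_{[a]}(\tau)\Big)=\Delta_a(Q^F)^{-\ell}\,\NPT^Y_{[a]}(s\tau).\]
\end{thm}

A divisor $A$ as in (b) exists whenever a morphism from $Y$ to a projective variety contracts $F$ and maps $W$ onto a curve.

The right hand sides have support bounded below on each coset $\beta+\ZZ F$, and $s$ reverses the order of the coset. Thus the supports are finite on each coset. It follows that
\[f_\beta(\tau;Q):=\sum_{n\in\ZZ}\NPT^Y_{\beta+nF}(\tau)\,Q^n\]
is a Laurent polynomial in case (a). In case (b) it is a rational function with denominator $\Delta_{A\cdot\beta}^{-\ell}$, which does not depend on the insertions. In both cases
\begin{equation}\label{eq:fe}
f_\beta(\tau;Q^{-1})=Q^{-W\cdot\beta}f_\beta(s\tau;Q).
\end{equation}
In Subsection \ref{cy} we recover \eqref{eq:bm} from \eqref{eq:fe}.

\subsection{The action of the Weyl group}
Let $A$ be a nef divisor on $Y$. Let $W_1,\ldots,W_r$ be distinct ruled divisors with $A\cdot F_i=0$ and $A\cdot\sigma_i>0$, and let $\WW$ be the group generated by their involutions $s_1,\ldots,s_r$. The integers $-W_i\cdot F_j$ form a generalized Cartan matrix, and $\WW$ may be infinite.

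Let $\Lambda_Y$ be the Laurent ring of Subsection \ref{laurent}. The group $\WW$ does not act on it, but it acts on the subring
\[\mathcal{A}:=\{U\in\Lambda_Y\,|\,wU\in\Lambda_Y\text{ for all }w\in\WW\}\]
and on the fraction field of $\mathcal{A}$. Let $\PT^Y_{[0]}$ be the series with no insertions of the classes with $A\cdot\beta=0$.

\begin{thm}\label{thm2}
Let $\tau$ be admissible for every $W_i$ and let $a\geq0$. Then $\PT^Y_{[a]}(\tau)/\PT^Y_{[0]}$ lies in the fraction field of $\mathcal{A}$, and for every $w\in\WW$
\[w\left(\frac{\PT^Y_{[a]}(\tau)}{\PT^Y_{[0]}}\right)=\frac{\PT^Y_{[a]}(w\tau)}{\PT^Y_{[0]}}.\]
\end{thm}

Affine Weyl groups arise from the reducible fibers of elliptic fibrations. There, invariance under translations is an elliptic transformation law in the root variables, compare \cite[Section 6.5]{kac}. Groups of indefinite type arise from K3 fibrations, where $a$ is the degree over the base. Finite groups arise from birational contractions:

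\begin{cor}\label{cor}
Let $f:Y\to X$ be a projective crepant resolution of a normal projective threefold, and let $W_1,\ldots,W_r$ be smooth exceptional prime divisors which map onto curves. Let $\PT^{Y,\mathrm{exc}}$ be the series of the classes contracted by $f$. For every $\beta$, the part of
\[\PT^Y(\tau)/\PT^{Y,\mathrm{exc}}\]
supported on $\beta+\bigoplus_i\ZZ F_i$ is the expansion of a rational function
\[g_\beta(\tau)\in Q^\beta\,\KK(Q^{F_1},\ldots,Q^{F_r}),\]
whenever $\tau$ is admissible for every $W_i$. Further, $w\,g_\beta(\tau)=g_\beta(w\tau)$ for all $w\in\WW$. For insertions from $f^*H^{>0}(X,\QQ)$, the function $g_\beta(\tau)$ is $\WW$-invariant.
\end{cor}

The quotient in Corollary \ref{cor} is the one which is compared with Bryan-Steinberg invariants in \cite{pad}.
\smallskip

The proof of Theorem \ref{thm1} has four steps. The last two use the fact that the theorem for all $Y$ with a given pair $(W,N)$ follows from the same identity, in enough curve classes, on one threefold fibered over $W$.
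\smallskip

\textbf{Step 1.} If $p$ is smooth and $\ell=0$, then $\PP_W(N\oplus\OO)$ deforms to $W\times_BW$, and $s$ becomes the exchange of the two factors.
\smallskip

\textbf{Step 2.} Blowing up a fiber of $p$ lowers $\ell$ by one. A dimension count recovers the admissible invariants of $Y$ from those of the blow-up, which settles $\ell>0$.
\smallskip

\textbf{Step 3.} For $\ell<0$ we need to go in the other direction. In Section \ref{blow}, we express invariants of the blow-up through descendants of $F$ and of a point. To do so we invert a matrix of polynomials in $Q^F$, and this inversion produces the denominators $\Delta_a$.
\smallskip

\textbf{Step 4.} Reducible fibers are removed by flops. These flops need not be projective in $Y$, but they are projective in $\PP_W(N\oplus\OO)$.
\smallskip

Several ingredients come from earlier work. Deforming a ruled divisor away goes back to Wilson \cite{wi}. The dimension count in Steps 2 and 4 is that of Li--Ruan \cite{lr} and Hu--Li \cite{hl}, see also Ke \cite{ke} for stable pairs. Trading relative conditions for descendants is a method of Maulik--Pandharipande \cite{mp} and Hu--Li--Ruan \cite{hlr}, used for stable pairs by Pandharipande--Pixton \cite{pp}. We prove the versions that we need.

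\subsection{Further directions}
We do not treat singular divisors $W$, nor descendants of the identity or of divisors which are non-zero on a fiber. We also do not locate the zeros of $\Delta_a$. We expect that they can be taken to be integer powers of $-q$.

\section{Preliminaries}

\subsection{Notations and conventions}
We work over $\mathbb{C}$. Cohomology has rational coefficients and is identified with homology by Poincar\'e duality. We write $N_1(X)$ for the lattice spanned by the classes of curves in a smooth projective variety $X$. The class $0$ counts as effective. A class \textit{vanishes on} $Z\subset X$ if its restriction to $H^*(Z)$ is zero.

Projective bundles parametrize lines. For a smooth subvariety $Z\subset Y$ with normal bundle $N_Z$, let $P_Z:=\PP(N_Z\oplus\OO)$. It has a projection $\pi:P_Z\to Z$, a zero section $j:Z\to P_Z$, and a divisor at infinity $\PP(N_Z)$.

\subsection{Laurent rings}\label{laurent}
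Let $\Lambda_X$ be the ring of formal sums $\sum_{\beta\in N_1(X)}a_\beta Q^\beta$, with $a_\beta\in\KK$, supported on finitely many translates of the monoid of effective classes. Such a sum has finitely many terms below any given ample degree, so $\Lambda_X$ is a domain. It contains $\KK((Q^C))$ for every curve $C$.

An automorphism $g$ of $N_1(X)$ acts on arbitrary formal sums. If $U$, $V$, $gU$, $gV$ lie in $\Lambda_X$, then $g(UV)=gU\cdot gV$, because each coefficient is the same finite sum on both sides. If $U$ is supported on effective classes and has constant term $1$, then $U$ is invertible. If further $gU=U$, the geometric series shows that $g(U^{-1})=U^{-1}$.

\subsection{Generating series of PT invariants}
Let $\PT_n(Y,\beta)$ be the moduli space of stable pairs of class $\beta$ and Euler characteristic $n$ \cite{pt}, with universal pair $\OO\to\mathbb{F}$. It has virtual dimension $c_1(Y)\cdot\beta$. Put $\tau_k(\gamma):=\pi_{2*}\big(\ch_{2+k}(\mathbb{F})\,\pi_1^*\gamma\big)$ and
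\[\PT^Y_\beta(\tau):=\sum_n q^n\int_{[\PT_n(Y,\beta)]^{\mathrm{vir}}}\tau\ \in\KK.\]

For a smooth divisor $D\subset Y$, the relative moduli space $\PT_n(Y/D,\beta)$ has the same virtual dimension and a map $\varepsilon$ to $\Hilb^k(D)$, where $k=D\cdot\beta$ \cite{lw}. Put
\[\PT^{Y/D}_\beta(\tau):=\sum_n q^n\,\varepsilon_*\big(\tau\cap[\PT_n(Y/D,\beta)]^{\mathrm{vir}}\big)\in H^*(\Hilb^kD)\otimes\KK,\]
and let $\PT^{Y/D}_{(k)}(\tau):=\sum_{D\cdot\beta=k}\PT^{Y/D}_\beta(\tau)Q^\beta$. These series are invariant under deformations of $Y$ and of $(Y,D)$, respectively. We extend them linearly in $\tau$. Pushforward of a series means pushforward of its curve classes.

\subsection{The degeneration formula}\label{degen}
Let $i:Z\hookrightarrow Y$ be a smooth connected curve or surface. Let $b:\wt Y\to Y$ be the blow-up of $Z$ and let $D=\PP(N_Z)$ be the exceptional divisor. The family $\mathcal{Y}=\Bl_{Z\times0}(Y\times\mathbb{A}^1)$ has special fiber $\wt Y\cup_DP_Z$. We use two kinds of classes on $\mathcal{Y}$:
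\begin{enumerate}
\item[(i)] The pullback of $\gamma\in H^*(Y)$ restricts to $\gamma$, $b^*\gamma$, $\pi^*i^*\gamma$ on $Y$, $\wt Y$, $P_Z$.
\item[(ii)] The pushforward of $x\in H^*(Z)$ from the strict transform of $Z\times\mathbb{A}^1$ restricts to $i_*x$, $0$, $j_*x$.
\end{enumerate}
For a monomial $\tau$ with insertions from $H^*(\mathcal{Y})$, the degeneration formula \cite{lw}, \cite{mpt} reads
\begin{equation}\label{eq:deg}
\PT^Y(\tau)=\sum_{I\sqcup J}\ \sum_{k\geq0}\pm\, q^{-k}\Big\langle b_*\PT^{\wt Y/D}_{(k)}(\tau_I),\ i_*\pi_*\PT^{P_Z/D}_{(k)}(\tau_J)\Big\rangle .
\end{equation}
The first sum is over the ways of dividing the factors of $\tau$ in two sets, the sign is the Koszul sign, and the bracket is the Poincar\'e pairing on $\Hilb^kD$. The formula also holds relative to a further smooth divisor disjoint from $Z$, see \cite{mr} for a general statement.

\subsection{Hilbert schemes of points}
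Let $S$ be a smooth projective surface with universal subscheme $\mathcal{Z}\subset S\times\Hilb^kS$. For $\delta\in H^*(S)$, put $G_n(\delta):=\pi_{2*}\big(\ch_{2+n}(\OO_{\mathcal{Z}})\,\pi_1^*\delta\big)$.

\begin{thm}[Li--Qin--Wang \cite{lqw}]\label{lqw}
The classes $G_n(\delta)$ generate the ring $H^*(\Hilb^kS)$.
\end{thm}

If $S$ is a Hirzebruch surface, then $\Hilb^kS$ has no odd cohomology, and G\"ottsche's formula \cite{go} gives
\begin{equation}\label{eq:go}
\sum_{k,n}b_{2n}(\Hilb^kS)\,t^nx^k=\prod_{m\geq1}\frac{1}{(1-t^{m-1}x^m)(1-t^mx^m)^2(1-t^{m+1}x^m)}.
\end{equation}

\begin{lemma}\label{lead}
Let $T$ be a smooth projective threefold and let $\pi:T\to S$ be a flat morphism whose fibers are connected nodal curves of genus zero, of class $\phi$. Let $S_0$ and $\iota:S_\infty\hookrightarrow T$ be disjoint sections. Let $\tau=\prod_h\tau_{n_h}(\iota_*\delta_h)$ and $G=\prod_hG_{n_h}(\delta_h)$. Then
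\[\PT^{T/S_0}_{k\phi}(\tau)=q^kG+O(q^{k+1}),\qquad \PT^T_{k\phi}(\tau)=q^k\int_{\Hilb^kS}G+O(q^{k+1}).\]
In particular, the vectors $\PT^{T/S_0}_{k\phi}(\tau)$ span $H^*(\Hilb^kS)\otimes\KK$.
\end{lemma}

\begin{proof}
Consider a relative pair $\OO\to\mathcal{F}$ of class $k\phi$ on an expansion $T[m]$, and let $\OO_C$ be the image of the section. The map $\pi:T[m]\to S$ is again a flat family of nodal curves of genus zero. The relative divisor $S'$ is a section contained in its smooth locus, so $R^1\pi_*\OO(-S')=0$. The set $\pi(C)$ is finite and $\pi$ has one-dimensional fibers, so $H^1(\OO_C(-S'))=0$. The scheme $Z=C\cap S'$ has length $k$, hence
\[\chi(\mathcal{F})\geq\chi(\OO_C)=k+h^0(\OO_C(-S'))\geq k.\]

Suppose that equality holds. Then $\mathcal{F}=\OO_C$ and $H^0(\OO_C)\cong H^0(\OO_Z)$. Thus functions on $S$ which vanish on $Z$ also vanish on $C$, that is, $C\subset\pi^{-1}(Z)$. Both curves are Cohen-Macaulay and they have the same class on each component of $T[m]$, so they are equal. Such a pair is fixed by the automorphisms of the expansion, so $m=0$.

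Thus $\varepsilon:\PT_k(T/S_0,k\phi)\to\Hilb^kS$ is bijective and has the section $Z\mapsto\pi^{-1}(Z)$. Since $R\pi_*\OO_T=\OO_S$, the tangent space at this pair is
\[\Ext^1(\pi^*I_Z,\pi^*I_Z)_0=\Ext^1(I_Z,I_Z)_0.\]
It has dimension $2k$, which is the virtual dimension. So $\varepsilon$ is an isomorphism and the virtual class is the fundamental class. The universal sheaf is $\pi^*\OO_{\mathcal{Z}}$, so $\tau_n(\iota_*\delta)=G_n(\delta)$. The absolute case is the same argument with $m=0$. The last claim follows from Theorem \ref{lqw}.
\end{proof}

\section{A blow-up formula for PT invariants}\label{blow}

In this Section, $C\subset Y$ is a smooth rational curve with normal bundle $\OO(-1)^{\oplus2}$ or $\OO\oplus\OO(-2)$, and $b:\wt Y\to Y$ is its blow-up, with exceptional divisor $D$. Let
\[\DD=\bigoplus_{n\geq 0}\DD_n:=\QQ[\tau_k(C),\tau_k(\pt)\,|\,k\geq0],\]
where $\tau_k(C)$ has degree $k+1$ and $\tau_k(\pt)$ has degree $k+2$. Let $\Theta\mapsto\Theta^\dagger$ be the involution of the $\KK$-algebra $\DD\otimes\KK(Q)$ given by
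\[Q\mapsto Q^{-1},\qquad\tau_k(C)\mapsto-\tau_k(C),\qquad\tau_k(\pt)\mapsto\tau_k(\pt).\]
Inside a PT series, we expand elements of $\KK(Q)$ in $\KK((Q))$ and set $Q=Q^C$.

\begin{prop}\label{bu}
There are elements $\Theta_d\in\DD_d\otimes\KK(Q)$ for $d\geq0$, independent of $Y$, with
\[\Theta_0=1,\qquad\Theta_d^\dagger=Q^d\,\Theta_d,\]
such that for every monomial $\tau$ whose insertions vanish on $C$
\[\sum_{D\cdot\beta=d}\PT^{\wt Y}_\beta(b^*\tau)\,Q^{b_*\beta}=\CC(Q^C)^{-1}\,\PT^Y(\tau\,\Theta_d).\]
\end{prop}

In Subsection \ref{cap} we study the relative invariants of $P_C/D$, and in Subsection \ref{bupf} we prove Proposition \ref{bu}.

\subsection{The relative invariants of $P_C$}\label{cap}
The bundle $\OO\oplus\OO(-2)$ deforms to $\OO(-1)^{\oplus2}$. Thus the relative invariants of $P_C$ and of $P_D$ are the same for the two normal bundles, and we compute them for $\OO(-1)^{\oplus2}$. In that case $D=\PP^1\times\PP^1$ and $-K_{P_C}=3D$.

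Regard $C$ as the zero section of $P_C$. For $\Theta\in\DD\otimes\KK((Q))$, define
\[M_k(\Theta):=\CC(Q)^{-1}\,\pi_*\PT^{P_C/D}_{(k)}(\Theta)\in H^*(\Hilb^kD)\otimes\KK((Q)).\]
The virtual dimension is $3k$ and $\Hilb^kD$ has dimension $2k$. So $M=(M_k)_{k\geq 0}$ restricts to a linear map
\begin{equation}\label{eq:M}
M:\DD_n\otimes\KK((Q))\to V_n\otimes\KK((Q)),\qquad V_n:=\bigoplus_{k\leq n}H^{2(n-k)}(\Hilb^kD).
\end{equation}
In particular, $M_k(1)=0$ for $k>0$. The divisor $D$ is nef on $P_C$ and $C$ is the only curve of $D$-degree zero. So the pairs with $k=0$ are those of the resolved conifold, whose series is $\CC(Q)$ \cite{nn}. Thus $M_0(1)=1$.

Let $\tau$ have insertions which vanish on $C$. Lift them as in (i) of Subsection \ref{degen}, and lift the insertions of $\Theta$ as in (ii). Then \eqref{eq:deg} becomes
\begin{equation}\label{eq:glue}
\PT^Y(\tau\,\Theta)=\CC(Q^C)\sum_{k\geq0}q^{-k}\Big\langle b_*\PT^{\wt Y/D}_{(k)}(b^*\tau),\,M_k(\Theta)\Big\rangle .
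\end{equation}

Let $\kappa$ be the involution of $D$ which exchanges the two factors.

\begin{lemma}\label{sym}
For $\Theta\in\DD$, the series $M_k(\Theta)$ is a polynomial in $Q$. For $\Theta\in\DD\otimes\KK(Q)$, we have
\[M_k(\Theta^\dagger)(Q)=Q^k\,\kappa_*M_k(\Theta)(Q^{-1}).\]
\end{lemma}

\begin{proof}
We may assume that $\Theta\in\DD$ is a monomial. The classes $[C]$ and $\pt$ vanish on $C$ for degree reasons. So we can apply \eqref{eq:glue} to the threefold $P_C$ relative to $D$, with $\Theta$ in the role of $\tau$ and with $1$ in the role of $\Theta$.

The blow-up of $P_C$ along $C$ is $\wt P=\PP_D(\OO(-1,-1)\oplus\OO)$. Its exceptional divisor $D'$ is a section disjoint from $D$. We find that $M_k(\Theta)$ is the series of $\wt P$ relative to $D'\sqcup D$, with insertions $b^*\Theta$, in the classes with $D'\cdot\beta=0$ and $D\cdot\beta=k$.

Let $\phi$ be the fiber of $\wt P\to D$. Let $r_1,r_2$ be the rulings of $D'$, with $r_1$ contracted in $P_C$. The classes in question are
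\[k\phi+(k-n)r_1+nr_2,\]
and such a class contributes to the coefficient of $Q^n$. Further, $b^*[C]=r_2-r_1$. The involution $\kappa$ lifts to $\wt P$, preserves $D$ and $D'$, and exchanges $r_1$ and $r_2$. It therefore sends $n$ to $k-n$ and $b^*[C]$ to $-b^*[C]$. This proves the formula. Only powers $n\geq0$ occur in $M_k$, so only $0\leq n\leq k$ occur.
\end{proof}

\begin{lemma}\label{iso}
The map \eqref{eq:M} is an isomorphism for every $n$.
\end{lemma}

\begin{proof}
Setting $x=t$ in \eqref{eq:go} gives
\[\sum_n\dim V_n\,t^n=(1-t)^{-1}\prod_{m\geq2}(1-t^m)^{-2}=\sum_n\dim\DD_n\,t^n.\]
So it suffices to prove injectivity. Suppose that $M(\Theta)=0$ and $\Theta\neq0$. After rescaling, we can write $\Theta=\Theta'+O(Q)$ and $\Theta'=\Theta''+O(q)$ with $0\neq\Theta''\in\DD_n$.

We test $\Theta$ on $Y=S\times\PP^1$, where $S$ is the Hirzebruch surface containing a $(-2)$-curve $C$. Let $\iota:S\times0\hookrightarrow Y$ be the inclusion and let $\phi$ be the class of $\pt\times\PP^1$. The curve $C\times0$ has normal bundle $\OO\oplus\OO(-2)$, and every class $\iota_*\delta$ vanishes on it. By \eqref{eq:glue}, we have $\PT^Y(\tau\Theta)=0$ for every monomial $\tau$ in the descendants of such classes.

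The class $k\phi-hC$ is not effective for $h>0$. So by Lemma \ref{lead} the coefficient of $q^kQ^{k\phi}$ in $\PT^Y(\tau\Theta)$ is
\[\int_{\Hilb^kS}G\cdot\Theta''\big(G_\bullet(C),G_\bullet(\pt)\big),\]
where $G$ is the monomial which corresponds to $\tau$. By Theorem \ref{lqw}, we obtain $\Theta''(G_\bullet(C),G_\bullet(\pt))=0$ in $H^*(\Hilb^kS)$ for all $k$.

Let $\delta$ run over a homogeneous basis of $H^*(S)$ containing $1$, $C$, and $\pt$. The polynomial ring on the symbols $G_m(\delta)$ other than $G_0(1)$ surjects onto $H^*(\Hilb^kS)$. Its Hilbert series is $(1-t)^{-3}\prod_{m\geq2}(1-t^m)^{-4}$. By \eqref{eq:go}, this is also the limit of $\sum_nb_{2n}(\Hilb^kS)t^n$ as $k\to\infty$. So for large $k$ there are no relations of degree $n$, and $\Theta''=0$. This is a contradiction.
\end{proof}

\subsection{The proof of Proposition \ref{bu}}\label{bupf}
Apply \eqref{eq:deg} to $D\subset\wt Y$. The insertions $b^*\gamma$ vanish on $D$, so $P_D$ has no insertions. Consider a class on $P_D$ with intersection number $k$ with the divisor at infinity and with projection $\bar\beta\in N_1(D)$. Its virtual dimension is
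\[2k+(N_D-K_D)\cdot\bar\beta=2k+\OO(1,1)\cdot\bar\beta.\]
This exceeds $\dim\Hilb^kD$ when $\bar\beta$ is effective and non-zero. So only $\bar\beta=0$ contributes, and it contributes $c_k[\Hilb^kD]$ for a universal $c_k\in\KK$, with $c_0=1$. Therefore
\begin{equation}\label{eq:abs}
\PT^{\wt Y}_\beta(b^*\tau)=q^{-d}\Big\langle\PT^{\wt Y/D}_\beta(b^*\tau),\,c_d[\Hilb^dD]\Big\rangle,\qquad d=D\cdot\beta.
\end{equation}

The class $[\Hilb^dD]$ lies in $V_d$. Using Lemma \ref{iso}, define
\[\Theta_d:=M^{-1}\big(c_d[\Hilb^dD]\big).\]
By Lemma \ref{sym}, the matrix of $M$ has entries in $\KK[Q]$, so $\Theta_d\in\DD_d\otimes\KK(Q)$. The same Lemma gives $M(\Theta_d^\dagger)=Q^dc_d[\Hilb^dD]$, and thus $\Theta_d^\dagger=Q^d\Theta_d$. The formula follows by comparing \eqref{eq:abs} with \eqref{eq:glue} for $\Theta=\Theta_d$. \qed

\begin{defn}\label{delta}
Put $\Delta_0:=1$. For $a\geq1$, choose a common denominator $u_a\in\KK[Q]$ for the coefficients of $\Theta_a$, and put
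\[\Delta_a(Q):=\Delta_{a-1}(Q)\,u_a(Q)\,u_a(Q^{-1}).\]
\end{defn}

\section{The Weyl symmetry}\label{weyl}

In this Section, we prove Theorem \ref{thm1}. Subsection \ref{inv} contains two facts about $s$. In Subsection \ref{local}, we pass between the theorem and a statement about $P_W$. The four steps of the proof are in Subsection \ref{proof}. We write $\Delta_a$ for $\Delta_a(Q^F)$ and put $m:=\max(0,-\ell)$.

\subsection{The involution $s$}\label{inv}
For $x\in H^*(B)$, we have $p_*i^*i_*p^*x=-2x$, so \eqref{eq:s} is an involution. If $\gamma$ is admissible, then $p_*i^*\gamma\in H^{>0}(B)$. Thus $s\gamma-\gamma\in H^{\geq3}(Y)$ and $s\gamma$ is admissible. We have $s(F)=-F$ and $s(\pt)=\pt$.

\begin{lemma}\label{comp}
Let $b:\wt Y\to Y$ be the blow-up of a smooth curve $C$ which either lies in a fiber of $p$ or meets $W$ transversely. Define $\wt s$ by \eqref{eq:s} for the strict transform $\wt W\to B$. Then $b^*s\gamma=\wt s\,b^*\gamma$ for every admissible $\gamma$, and in particular for curve classes.
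\end{lemma}

\begin{proof}
Let $x=p_*i^*\gamma\in H^{>0}(B)$. The map $\wt W\to W$ is birational, so $\wt p_*\wt i^*b^*\gamma=x$. It remains to see that $b^*i_*p^*x=\wt i_*\wt p^*x$. In the transverse case this holds because $b^{-1}(W)=\wt W$. In the other case $b^{-1}(W)=\wt W+D$, and the contribution of $D$ is zero because $p^*x$ vanishes on $C$.
\end{proof}

\subsection{The local statement}\label{local}
The zero section of $P_W$ is a ruled divisor with normal bundle $N$. Let $S\cong W$ be the divisor at infinity. Let $R_{k,d}(\tau)$ be the part of
\[Z_W^{-1}\,\pi_*\PT^{P_W/S}_{(k)}(\tau)\]
supported on the classes $\bar\beta\in N_1(W)$ with $F\cdot\bar\beta=d$. The map $\pi_*$ identifies the classes on $P_W$ of $S$-degree $k$ with $N_1(W)$. Under this identification, $s$ becomes
\[s_k(\bar\beta):=\bar\beta+(k+N\cdot\bar\beta)F.\]

\begin{defn}
The pair $(W,N)$ is \textit{symmetric} if
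\[E_{k,d}(\tau):=\Delta_d^m\,R_{k,d}(s\tau)-s_k\big(\Delta_d^m\,R_{k,d}(\tau)\big)\]
is zero for all $k,d\geq0$ and all admissible $\tau$ with insertions in $\pi^*H^*(W)$.
\end{defn}

This property is preserved by deformations of $(W\to B,L)$.

Let $W\subset Y$ be a ruled divisor and let $\tau$ be admissible. Apply \eqref{eq:deg} with $Z=W$ and with lifts of type (i). After dividing by $Z_W$, we obtain
\begin{equation}\label{eq:gl1}
\NPT^Y(\tau)=\sum_{\beta_1,\,d,\,I\sqcup J}\pm\, q^{-k}Q^{\beta_1}\Big\langle\PT^{Y/W}_{\beta_1}(\tau_I),\,i_*R_{k,d}(\tau_J)\Big\rangle.
\end{equation}
Here $\beta_1$ is effective, $k=W\cdot\beta_1$, and each insertion $\gamma$ of $\tau_J$ is replaced by $\pi^*i^*\gamma$.

To lift $s\gamma$, add to the lift of $\gamma$ the class of type (ii) with $x=p^*p_*i^*\gamma$. The result restricts to $\gamma$ on the component $Y$ of the special fiber and to $s(\pi^*i^*\gamma)$ on $P_W$. So $\NPT^Y(s\tau)$ is given by \eqref{eq:gl1} with the same $\tau_I$ and with $R_{k,d}(s\tau_J)$ in place of $R_{k,d}(\tau_J)$. Further,
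\[s(\beta_1+i_*\bar\beta)=\beta_1+i_*s_k(\bar\beta).\]

Let $\Gamma\subset N_1(Y)$ be a union of cosets of $\ZZ F$. If $m>0$, assume that only terms with $d\leq a$ contribute to $\Gamma$ in \eqref{eq:gl1}. Then, for the coefficients in $\Gamma$,
\begin{multline}\label{eq:gl2}
\Delta_a^m\,\NPT^Y(s\tau)-s\big(\Delta_a^m\,\NPT^Y(\tau)\big)\\
=\sum_{\beta_1,\,d,\,I\sqcup J}\pm\, q^{-k}\Big(\frac{\Delta_a}{\Delta_d}\Big)^{m}Q^{\beta_1}\Big\langle\PT^{Y/W}_{\beta_1}(\tau_I),\,i_*E_{k,d}(\tau_J)\Big\rangle.
\end{multline}
We used that $(\Delta_a/\Delta_d)^m$ is an $s$-invariant Laurent polynomial. Each coefficient on the right is a finite sum.

\begin{lemma}\label{glue}
If $(W,N)$ is symmetric, then Theorem \ref{thm1} holds for every $Y$ which contains $W$ with normal bundle $N$.
\end{lemma}

\begin{proof}
For $\ell\geq0$, take $\Gamma=N_1(Y)$ in \eqref{eq:gl2}. For $\ell<0$, take $\Gamma=\{A\cdot\beta=a\}$. The nef divisor $A$ has degree zero on every curve in a fiber, so $A|_W$ is numerically equivalent to $(A\cdot\sigma)F$. Every term which contributes to $\Gamma$ therefore has $a=A\cdot\beta_1+d\,(A\cdot\sigma)\geq d$.
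\end{proof}

The next Lemma is a converse.

\begin{lemma}\label{extract}
Assume that $N$ has negative degree on every curve in a fiber of $p$. Let $\pi:T\to W$ be as in Lemma \ref{lead}, with disjoint sections $i:W\hookrightarrow T$ and $\iota:W_\infty\hookrightarrow T$, the first of normal bundle $N$. Put
\[\Gamma_{k,d}:=\{k\phi+i_*\bar\beta\,|\,\bar\beta\in N_1(W),\ F\cdot\bar\beta=d\}.\]
Suppose that $\Delta_d^m\,\NPT^T(s\tau)$ and $s\big(\Delta_d^m\,\NPT^T(\tau)\big)$ agree on $\Gamma_{k,d}$, for all $k,d\geq0$ and all admissible $\tau$ with insertions in $\pi^*H^*(W)\cup\iota_*H^*(W_\infty)$. Then $(W,N)$ is symmetric.
\end{lemma}

\begin{proof}
We show that $E_{k_0,d_0}(\tau)=0$ by induction, first on $d_0$, then on $k_0$, then on the number of factors of $\tau$. The insertions of $\tau$ are pulled back from $W$, so we can regard them on $T$. Let $\tau'$ be any monomial with insertions in $\iota_*H^*(W_\infty)$. These vanish on $W$, so they are admissible and they do not occur on the $P_W$ side of \eqref{eq:gl1}.

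Consider a term of \eqref{eq:gl1} for $T$ which contributes to $\Gamma_{k_0,d_0}$. Then $\beta_1=k_0\phi+i_*\bar\beta_1$, where $\bar\beta_1=\pi_*\beta_1$ is effective, and
\[d=d_0-F\cdot\bar\beta_1,\qquad k=k_0+N\cdot\bar\beta_1.\]
In particular $d\leq d_0$, so \eqref{eq:gl2} applies to $\tau\tau'$ with $a=d_0$. Its left hand side is zero by assumption.

If $\bar\beta_1\neq0$, then either $d<d_0$, or $\bar\beta_1$ is a sum of curves in fibers of $p$ and $k<k_0$. These terms vanish by induction. So do the terms with $\bar\beta_1=0$ in which $\tau_J$ is not all of $\tau$. We are left with
\[\Big\langle\PT^{T/W}_{k_0\phi}(\tau'),\,i_*E_{k_0,d_0}(\tau)\Big\rangle=0.\]
The map $i_*$ is injective because $\pi_*$ splits it. By Lemma \ref{lead}, the vectors on the left span $H^*(\Hilb^{k_0}W)\otimes\KK$ as $\tau'$ varies. Thus $E_{k_0,d_0}(\tau)=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}\label{proof}
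In the first three steps $p$ is smooth, so $W=\PP(V)$ for a rank two bundle $V$ on $B$.
\smallskip

\textbf{Step 1.} Let $\ell=0$. We show that $(W,N)$ is symmetric. After deforming $L$, we may assume that $N=\omega_{W/B}$. Let $\xi$ be the extension class of the relative Euler sequence
\[0\to\omega_{W/B}\to p^*V^\vee\otimes\OO(-1)\to\OO\to0,\]
and let $\mathcal{E}_t$ be the extension of class $t\xi$. The pairs $\big(\PP(\mathcal{E}_t),\PP(\omega_{W/B})\big)$ form a smooth family over $\mathbb{A}^1$ in which the divisor is constantly $W$. The member at $t=0$ is $(P_W,S)$. The other members are $W\times_BW$ with its diagonal. Let $\theta$ be the involution which exchanges the two factors. It is the identity on the diagonal.

We claim that $\theta^*$ is identified with $s$ by parallel transport. Put $h=[S]$ and $z=h+\pi^*c_1(\omega_{W/B})$. At $t=0$, the class $z$ is that of the zero section. The $H^*(B)$-module $H^*(P_W)$ is free on $1,h,h^2,z$, and both involutions are $H^*(B)$-linear. Both fix $1$, $h$, and $h^2$, and $s(z)=-z$. On $W\times_BW$, the class
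\[z+\theta^*z=2h+\mathrm{pr}_1^*c_1(\omega_{W/B})+\mathrm{pr}_2^*c_1(\omega_{W/B})\]
vanishes on the fibers over $B$ and on the diagonal, so it is zero. This proves the claim.

Since $Z_W=1$ and $m=0$, the invariance of the relative invariants under $\theta$ says that all $E_{k,d}(\tau)$ vanish. We conclude by Lemma \ref{glue}.
\smallskip

\textbf{Step 2.} Let $\ell>0$ and assume the theorem for $\ell-1$. A fiber $F$ has normal bundle $\OO\oplus\OO(-2)$ in $Y$. Let $b:\wt Y\to Y$ be its blow-up. The strict transform of $W$ is isomorphic to $W$ and has normal bundle $N(-F)$, so it is a ruled divisor with invariant $\ell-1$.

By Proposition \ref{bu} for $d=0$, the map $b^*$ identifies $\NPT^Y(\tau)$ with the part of $\NPT^{\wt Y}(b^*\tau)$ with $D\cdot\beta=0$. By Lemma \ref{comp}, this identification intertwines $s$ and $\wt s$, both on curve classes and on insertions. So the theorem for $\wt Y$ implies the theorem for $Y$.
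\smallskip

\textbf{Step 3.} Let $\ell=-m<0$ and assume the theorem for $\ell+1$. Consider
\[P':=\PP_W(N(F)\oplus\OO).\]
Its zero section is a ruled divisor with invariant $\ell+1$. The theorem applies to it, with $A$ a fiber of $P'\to B$. Let $b:T\to P'$ be the blow-up of one fiber $F$ of the zero section, with exceptional divisor $D$. Then $T\to W$ is a flat family of nodal curves of genus zero. The two sections of $P'$ lift to disjoint sections of $T$, and the first has normal bundle $N$. We verify the assumption of Lemma \ref{extract} for $T$.

Let $\tau$ be admissible on $P'$ and let $d\geq 0$. Put
\[U(\tau):=\Delta_d^{m}\,\NPT^{P'}_{[d]}(\tau\,\Theta_d)=\Delta_d^{m-1}\,\NPT^{P'}_{[d]}(\tau\cdot\Delta_d\Theta_d).\]
By Definition \ref{delta}, $\Delta_d\Theta_d$ is a combination of monomials in the descendants of $F$ and $\pt$, with coefficients in $\KK[Q^{\pm F}]$. These monomials are admissible. The action of $s$ on the monomials and on their coefficients is $\dagger$. The theorem for $P'$ and the identity $\Theta_d^\dagger=Q^d\Theta_d$ thus give
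\begin{equation}\label{eq:U}
s\big(U(\tau)\big)=Q^{dF}\,U(s\tau).
\end{equation}

Let $\Gamma_d\subset N_1(T)$ be the set of classes with $D\cdot\beta=A\cdot b_*\beta=d$. The map $b_*$ is injective on $\Gamma_d$. By Proposition \ref{bu}, $U(\tau)$ is the pushforward of the part of $\Delta_d^m\,\NPT^T(b^*\tau)$ supported on $\Gamma_d$. Indeed, the factor $\CC(Q^F)^{-1}$ in that Proposition is the ratio of the two normalizations.

The strict transform of the zero section has class $b^*[W]-D$. So for $\beta\in\Gamma_d$
\[b_*\wt s(\beta)=s(b_*\beta)-dF.\]
This shift cancels the factor $Q^{dF}$ in \eqref{eq:U}. Using Lemma \ref{comp}, we see that $\wt s\big(\Delta_d^m\,\NPT^T(b^*\tau)\big)$ and $\Delta_d^m\,\NPT^T(\wt s\,b^*\tau)$ agree on $\Gamma_d$.

We have $D\cdot\phi=0$ and $D|_W=F$, so $\Gamma_{k,d}\subset\Gamma_d$. The insertions required in Lemma \ref{extract} are pullbacks of admissible classes on $P'$. Thus $(W,N)$ is symmetric, and we conclude by Lemma \ref{glue}.
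\smallskip

\textbf{Step 4.} Let $p$ be arbitrary. By Lemma \ref{glue}, it suffices to show that $(W,N)$ is symmetric. The surface $W$ is an iterated blow-up $\rho:W\to W'$ of a $\PP^1$-bundle $p':W'\to B$. After moving the centers, we may assume that $\rho$ blows up points $x_1,\ldots,x_c$ in distinct fibers. Let $e_1,\ldots,e_c$ be the exceptional curves and let $N':=\omega_{W'/B}\otimes p'^*L$. Then $N=\rho^*N'(\sum e_j)$, and $N$ has degree $-1$ or $-2$ on every curve in a fiber of $p$. We verify the assumption of Lemma \ref{extract} for $T=P_W$.

Let $T^+$ be the blow-up of $\PP_{W'}(N'\oplus\OO)$ at the points $x_j$ of the section at infinity. Its zero section $W'$ is a ruled divisor with invariant $\ell$. By Steps 1--3, the theorem holds for $T^+$, with $A$ a fiber over $B$. Let $c_j\subset T^+$ be the strict transform of the fiber over $x_j$. It meets $W'$ transversely in one point.

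The curves $c_j\subset T^+$, and the curves $e_j$ in the zero section of $T$, have normal bundle $\OO(-1)^{\oplus2}$. The blow-up of $T^+$ along all $c_j$ and the blow-up of $T$ along all $e_j$ are the same threefold $\wt T$, with the same exceptional divisors. Indeed, both are the blow-up of $\PP_W(\rho^*N'\oplus\OO)$ along the curves $e_j$ in its section at infinity.

Consider the classes on $\wt T$ which vanish on these exceptional divisors. Pullback identifies them with the classes on $T$ which vanish on all $e_j$, and also with the classes on $T^+$ which vanish on all $c_j$. In particular, we obtain $N_1(T)\cong N_1(T^+)$, with $e_j\mapsto-c_j$ and $F\mapsto F$. An admissible $\tau$ on $T$ corresponds to an admissible $\tau^+$ on $T^+$. By Lemma \ref{comp}, these identifications commute with $s$.

Apply Proposition \ref{bu} with $d=0$ to each of the curves in turn, on both sides. We obtain
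\[\PT^T(\tau)\prod_j\CC(Q^{e_j})^{-1}=\PT^{T^+}(\tau^+)\prod_j\CC(Q^{c_j})^{-1}.\]
The classes $F$ and $F-e_j=F+c_j$ are effective on both $T$ and $T^+$. So we may divide both sides by the remaining factors of $Z_W$:
\[\NPT^T(\tau)=\NPT^{T^+}(\tau^+)\prod_j\Big(\CC(Q^{c_j})\,\CC(Q^{c_j+F})\Big)^{-1}.\]
The reflection $s$ exchanges $c_j$ and $c_j+F$. So the last product is $s$-invariant, and it has $A$-degree zero. The identity of the theorem for $T^+$ therefore implies the same identity for $T$. By Lemma \ref{extract}, the pair $(W,N)$ is symmetric. \qed

\subsection{The Calabi-Yau case}\label{cy}
Let $Y$ be Calabi-Yau, let $p$ be smooth, and let $A$ be as in Theorem \ref{thm1}(b). The theorem gives $f_0(1;Q)=1$, so $Z_W=\sum_n\PT^Y_{nF}\,Q^{nF}$ is the normalization of \cite{bm}.

Each series $\PT^Y_\beta$ is a rational function of $q$ invariant under $q\mapsto q^{-1}$ \cite{b}, \cite{t}, and thus so is each coefficient of $f_\beta(1;Q)$. The existence of a numerator and a denominator of given degrees is a linear condition on these coefficients. So rationality over $\KK$ implies rationality over $\QQ(q)$. Thus $f_\beta\in\QQ(q,Q)$, and \eqref{eq:fe} is equivalent to \eqref{eq:bm}.

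\section{The Weyl group}

In this Section, we deduce Theorem \ref{thm2} and Corollary \ref{cor}. The argument relies on the denominator in Theorem \ref{thm1} being the same for all classes of a given $A$-degree.

\subsection{The root system}
Put $a_{ij}:=-W_i\cdot F_j$. Then $a_{ii}=2$. For $i\neq j$ we have $a_{ij}\leq0$, because a general fiber of $W_j$ is not contained in $W_i$. The divisor $A|_{W_j}$ is numerically equivalent to $(A\cdot\sigma_j)F_j$, so
\begin{equation}\label{eq:cartan}
(A\cdot\sigma_j)\,a_{ij}=-A\cdot W_i\cdot W_j=(A\cdot\sigma_i)\,a_{ji}.
\end{equation}
Thus $(a_{ij})$ is a symmetrizable generalized Cartan matrix.

Send its simple root $\alpha_i$ to $F_i$. Since $s_i(F_j)=F_j-a_{ij}F_i$, the resulting map from the root lattice to $N_1(Y)$ commutes with the simple reflections. Let $\Phi_+$ be the set of positive real roots. The $i$-th reflection permutes $\Phi_+\setminus\{\alpha_i\}$ \cite[Lemma 3.7]{kac}.

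\subsection{The proof of Theorem \ref{thm2}}
Let $m\geq0$ be at least $-\ell_i$ for every $i$. Multiply $\Delta_a(Q)^m$ by a unit of $\KK[Q^{\pm1}]$ to obtain a polynomial $\delta(Q)$ with constant term $1$. If $\nu=\deg\delta$, then $\delta(Q^{-1})=Q^{-\nu}\delta(Q)$.

Put $X(\tau):=\PT^Y_{[a]}(\tau)/\PT^Y_{[0]}$. The series $Z_{W_i}$ has $A$-degree zero, so
\[X(\tau)=\big(\PT^Y_{[a]}(\tau)/Z_{W_i}\big)\cdot\big(\PT^Y_{[0]}/Z_{W_i}\big)^{-1}.\]
Since $\Delta_0=1$, the second factor is $s_i$-invariant by Theorem \ref{thm1}. Applying the same theorem to the first factor gives
\begin{equation}\label{eq:X}
s_i\big(\delta(Q^{F_i})X(\tau)\big)=Q^{-\nu F_i}\,\delta(Q^{F_i})X(s_i\tau).
\end{equation}
The monomial $s_i\tau$ is again admissible for every $W_j$, because $s_i$ changes its insertions by classes in $H^{\geq3}(Y)$.

There are finitely many roots of each height, so the product
\[\mathsf{D}:=\prod_{\alpha\in\Phi_+}\delta(Q^\alpha)\]
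converges in $\Lambda_Y$. The series $\mathsf{D}/\delta(Q^{F_i})$ is $s_i$-invariant. Multiplying \eqref{eq:X} by it, we obtain
\[s_i\mathsf{D}=Q^{-\nu F_i}\mathsf{D},\qquad s_i\big(\mathsf{D}X(\tau)\big)=Q^{-\nu F_i}\,\mathsf{D}X(s_i\tau).\]
By induction on the length of $w\in\WW$, there is a class $\chi_w\in\sum_i\ZZ F_i$ with
\begin{equation}\label{eq:w}
w\mathsf{D}=Q^{\chi_w}\mathsf{D},\qquad w\big(\mathsf{D}X(\tau)\big)=Q^{\chi_w}\,\mathsf{D}X(w\tau).
\end{equation}
Thus $\mathsf{D}$ and $\mathsf{D}X(\tau)$ lie in $\mathcal{A}$, and their quotient satisfies $wX(\tau)=X(w\tau)$. \qed

\subsection{The proof of Corollary \ref{cor}}
Let $A$ be the pullback of a very ample divisor on $X$, so that $\PT^Y_{[0]}=\PT^{Y,\mathrm{exc}}$. A general surface in $|A|$ meets the divisors $W_i$ in curves which are contracted by $f$ and have no common components. So the matrix $(A\cdot W_i\cdot W_j)$ is negative definite.

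Let $p_i:W_i\to B_i$ be the Stein factorization of $f|_{W_i}$. Its fibers are $K_Y$-trivial, and its general fiber has $K_{W_i}\cdot F_i=W_i\cdot F_i<0$. Thus $W_i$ is a ruled divisor with $A\cdot F_i=0$ and $A\cdot\sigma_i>0$. By \eqref{eq:cartan}, the Cartan matrix is of finite type. Hence the $F_i$ are linearly independent, $\mathsf{D}$ is a polynomial, and $\WW$ acts on $N_1(Y)$ through a finite group $\overline{\WW}$. This group preserves each coset of $\bigoplus\ZZ F_i$, and $\sum_{w\in\overline{\WW}}w$ annihilates every $F_i$.

Let $H$ be an ample divisor, and let $\beta'$ run over the support of $\mathsf{D}X(\tau)$ in a fixed coset. By \eqref{eq:w}, each of the numbers $H\cdot w\beta'$, for $w\in\overline{\WW}$, is bounded below. Their sum does not depend on $\beta'$. So $H\cdot\beta'$ is also bounded above, and the support is finite. Thus $\mathsf{D}\,g_\beta(\tau)$ is a Laurent polynomial, and \eqref{eq:w} gives $w\,g_\beta(\tau)=g_\beta(w\tau)$.

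Finally, the restriction to $W_i$ of a class in $f^*H^{>0}(X,\QQ)$ is pulled back from $H^{>0}(B_i)$. Such a class is therefore admissible and fixed by $s_i$. \qed

\end{document}
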